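\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,fullpage}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\MST}{\operatorname{MST}}
\newcommand{\TSP}{\operatorname{TSP}}
\newcommand{\SMT}{\operatorname{SMT}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\PB}{\operatorname{PB}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Random projections preserve shortest networks on doubling sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a set of $n$ points in Euclidean space with doubling dimension $D$, and let $G$ be a
normalized Gaussian matrix with $m\ge CD$ rows. We prove that $G$ changes the lengths of the minimum
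spanning tree, the shortest tour and the Steiner minimal tree of $X$ by a relative error
$O(\sqrt{D/m})$, and that optimal solutions for $GX$ are nearly optimal for $X$. Thus
$m=O(D/\eps^2)$ dimensions suffice, whatever the number of points. For spanning trees and tours
this rate is optimal. The previous bound, which covered spanning trees only, was
$O(\eps^{-2}(D\log(1/\eps)+\log\log n))$. We also obtain bounds independent of $n$ for perfect
matchings and Steiner forests. The proof chains the sub-gaussian increments of $\|Gx\|_2$ along a
hierarchy of spanners.
\end{abstract}

\maketitle

\section{Introduction}

A metric space has {\em doubling dimension} at most $D$ if each of its balls can be covered by $2^D$
balls of half the radius. A subset of such a space has doubling dimension at most $2D$. In this
paper $X\subset\R^d$ is a set of $n\ge2$ points with doubling dimension at most $D$, where $D\ge1$.
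No relation between $n$, $d$ and $D$ is assumed.

The {\em sub-gaussian norm} $\|Z\|_{\psi_2}$ of a random variable is the infimum of all $s>0$ with
$\E\exp(Z^2/s^2)\le2$. We map $X$ into $\R^m$ by the matrix $G=A/\sqrt m$, where $A$ has
independent rows $A_1,\dots,A_m$ such that
\begin{equation}\label{eq:A}
\E\langle A_i,u\rangle^2=1,\qquad
\|\langle A_i,u\rangle\|_{\psi_2}\le K,\qquad
\P\{|\langle A_i,u\rangle|\le s\}\le Ks
\end{equation}
for all unit vectors $u$ and all $s>0$. The basic example is a matrix $A$ with independent standard
normal entries. The last condition makes $G$ injective on $X$ almost surely. The letters
$c,C,C_1,\dots$ stand for positive constants that depend on $K$ only; those without subscripts are
not fixed between occurrences.

The {\em length} $\ell(H)$ of a graph $H$ drawn with straight edges is the sum of the lengths of
its edges. Write $\MST(X)$, $\TSP(X)$ and $\SMT(X)$ for the least length of a spanning tree of $X$,
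of a tour through $X$, and of a Steiner tree of $X$. A Steiner tree may have extra vertices, called
Steiner points, anywhere in the ambient space. A solution for $GX$ has a {\em pull-back}: keep the
graph, move each vertex $Gx$ to $x$, and place the Steiner points, if any, in $\R^d$ so as to
minimize the length.

How large must $m$ be for these three problems to survive the projection? The
Johnson--Lindenstrauss lemma \cite{JL} gives $m=O(\eps^{-2}\log n)$. For spanning trees, Narayanan,
Silwal, Indyk and Zamir \cite{NSIZ} reduced this to $O(D+\log\log n)$ at fixed accuracy. Their work
left open whether $m$ has to grow with $n$ at all. We show that it does not, for any of the three
problems.

\begin{theorem}[Shortest networks under random projections]\label{thm:main}
Let $\OPT$ be one of $\MST$, $\TSP$, $\SMT$, and let $\PB$ be the largest length of the pull-back
of an optimal solution for $GX$. If $m\ge CD$, then
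$$
\E\,|\OPT(GX)-\OPT(X)|\le C\sqrt{\frac Dm}\,\OPT(X)
\quad\text{and}\quad
\E\,\PB\le\Big(1+C\sqrt{\frac Dm}\Big)\OPT(X).
$$
\end{theorem}

For spanning trees and tours, the rate $\sqrt{D/m}$ in the first inequality cannot be improved; see
Section~\ref{s:optimal}.

\begin{remark}[The small ball condition]
The last condition in \eqref{eq:A} cannot be dropped. For matrices of random signs, $m$ must be at
least of order $\log\log n$ even when $D=4$; see Section~\ref{s:signs}. So in this problem Gaussian
matrices are strictly better than sign matrices.
\end{remark}

The same argument controls the failure probability.

\begin{theorem}[Shortest networks: tail bounds]\label{thm:tail}
In the setting of Theorem~\ref{thm:main}, let $\eps\in(0,1)$ and $m\ge CD/\eps^2$. With probability
at least $1-\exp(-c\eps^2m)$,
$$
|\OPT(GX)-\OPT(X)|\le\eps\OPT(X)\quad\text{and}\quad\PB\le(1+\eps)\OPT(X).
$$
\end{theorem}

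The difficulty is that for $m$ fixed and $n$ large, $G$ may contract many pairs of points severely,
and an optimal solution for $GX$ could seek out these pairs. We show that all of them can be
bypassed through a single very short graph. For a pair $p=\{x,y\}$ put
$$
|p|:=\|x-y\|_2,\qquad |p|_G:=\|Gx-Gy\|_2,\qquad r(p):=|p|_G/|p|,
$$
and for a graph $H$ in $\R^d$ put $\ell_G(H):=\sum_{p\in H}|p|_G$. Given a graph $B$ on $X$, let
$d_B(p)$ be the least cost of a walk in $X$ from $x$ to $y$, where a step $q$ is free if $q\in B$
and costs $|q|_G$ otherwise. Finally, let
$$
\varphi(t):=m\min(t^2,t).
$$

\begin{theorem}[Bypassing the contracted pairs]\label{thm:bypass}
Let $m\ge C_1D$, $t\ge\sqrt{C_1D/m}$ and $\eta\in(0,1/2]$. There is a random graph $B=B(t,\eta)$ on
$X$ such that
$$
\E\,\ell_G(B)\le\eta^{-CD}e^{-c\varphi(t)}\MST(X)
$$
and, almost surely, $d_B(p)\le\eta|p|_G$ for every pair $p\subset X$ with $r(p)\le e^{-t}$.
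\end{theorem}

The proof, in Section~\ref{s:bypass}, rests on the idea of Liaw, Mehrabian, Plan and Vershynin
\cite{LMPV}: the process $\|Ax\|_2-\sqrt m\|x\|_2$ has sub-gaussian increments, so it can be
chained. They chain over the points of a set. Here that would cost the Gaussian width of the set of
all directions spanned by $X$, which can grow with $n$. We chain over graphs instead, replacing
each edge by a nearly straight path in a coarser spanner. The edges of such a path mostly point in
almost the same direction, so by the increment inequality they are contracted together.

In the {\em Steiner forest} problem, a list of pairs covering $X$ is given, and only the two points
of each pair have to be connected. For this problem and for minimum perfect matching, the optimum
can be far smaller than $\MST(X)$. A relative error bound still holds.

\begin{theorem}[Matchings and Steiner forests]\label{thm:forest}
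Let $\OPT$ be the least length of a perfect matching ($n$ even), or of a Steiner forest for a given
list of pairs. If $m\ge CD$, then
$$
\E\,|\OPT(GX)-\OPT(X)|\le C\sqrt{\frac{D+\log m}{m}}\,\OPT(X).
$$
\end{theorem}

Before turning to the proofs, we describe two consequences and two limitations.

\section{Applications and examples}

\subsection{Approximation schemes}

For fixed dimension and accuracy, Rao and Smith \cite{RS} approximate $\TSP$ and $\SMT$ within a
factor $1+\eps$ in time $O(n\log n)$. Run their algorithms on $GX$. By Theorem~\ref{thm:tail}, for
fixed $D$ and $\eps$ this estimates $\TSP(X)$ and $\SMT(X)$ in time $O(nd+n\log n)$. Only the
terminals need to form a doubling set; the Steiner points range over all of $\R^d$.

\subsection{Data streams}

The matrix $G$ is chosen without looking at $X$, so it can be applied to a stream of insertions and
deletions. Frahling, Indyk and Sohler \cite{FIS} estimate the length of the minimum spanning tree
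of such a stream in $\{1,\dots,\Delta\}^m$ using space $(\eps^{-1}\log\Delta)^{O(m)}$. For fixed
$D$ and $\eps$, Theorem~\ref{thm:tail} lets one feed this algorithm with finely rounded projections
of constant dimension. The space is then polylogarithmic, apart from storing $G$. A target
dimension of order $\log\log n$ does not give this.

\subsection{Optimality of the rate}\label{s:optimal}

Let $A$ be Gaussian, let $D\ge3$ be an integer, and let $m\ge CD$. Put $M=2^{D-1}$ and let $X$ be
the standard basis of $\R^{2M}$. We claim that
\begin{equation}\label{eq:lower}
\E\,\TSP(GX)\le\big(1-c\sqrt{D/m}\big)\TSP(X).
\end{equation}
The same then holds for $\MST$, because $\MST\le(1-1/n)\TSP$ for all $n$-point sets, with equality
for $X$.

Denote the directions of the columns of $G$ by $u_1,\dots,u_M,w_1,\dots,w_M$. With probability at
least $1/2$ the $w_j$ are at mutual distances at least $1$. Match each $u_i$ in turn to the free
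$w_j$ that maximizes $\langle u_i,w_j\rangle$. Given all $w_j$ and $u_1,\dots,u_{i-1}$, this
maximum has nonnegative mean. If the $w_j$ are separated and $i\le M/2$, the mean is at least
$c\sqrt{D/m}$ by Sudakov's inequality. So the sum $\Sigma$ of the matched inner products satisfies
$\E\Sigma\ge cM\sqrt{D/m}$.

Arrange the matched pairs in a random cyclic order, and join the $w$ of each pair to the $u$ of the
next. This tour uses each unmatched pair $(u_i,w_j)$ with probability $1/(M-1)$. Since
$\E\sum_{i,j}\langle u_i,w_j\rangle=0$, the expected sum of the inner products along the tour is
$(1-\frac1{M-1})\E\Sigma$. The norms of the columns are independent of their directions. Let
$\mu\ge2/\pi$ be the square of their mean. Given the directions, the edge between the columns with
directions $u$ and $w$ has mean length at most
$(2-2\mu\langle u,w\rangle)^{1/2}\le\sqrt2\,(1-\mu\langle u,w\rangle/2)$. Summing over the tour
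gives \eqref{eq:lower}.

\subsection{Sign matrices}\label{s:signs}

Let $A$ have independent symmetric $\pm1$ entries. Put $\rho=3/4$ and
$v_j=(e_{2j-1}+e_{2j})/\sqrt2$, and let
$$
X=\Big\{\sum_{j=1}^S\omega_j\rho^jv_j:\ \omega\in\{0,1\}^S\Big\},\qquad n=2^S.
$$
Two points whose digits first differ at place $j$ are at distance between $\rho^j$ and
$1.52\rho^j$. As $1.52\rho^4<1/2$, the doubling dimension is at most $4$. Also
$\MST(X)\ge2^{S-1}\rho^S$.

The vectors $Gv_j$ are independent, and each vanishes with probability $2^{-m}$. Hence the partial
sums with $j-1$ digits have at most $(2-2^{-m})^{j-1}$ distinct images in expectation. Joining each
such image to its translate by $\rho^jGv_j$, for every $j$, connects $GX$. Therefore
$$
\E\,\MST(GX)\le\sum_{j=1}^S\rho^j(2-2^{-m})^{j-1}\le9\,(1-2^{-m-1})^{S-1}\MST(X).
$$
The factor on the right is tiny unless $m\ge\log_2\log_2n-O(1)$.

\section{Comparison with known results}

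The closest earlier result is the following.

\begin{theorem}[Narayanan, Silwal, Indyk and Zamir \cite{NSIZ}]
Let $A$ be Gaussian and
$$
m\ge C\eps^{-2}\big(D\log(2/\eps)+\log\log n\big).
$$
Then, with constant probability, $\MST(GX)$ and the length of the pull-back of a minimum spanning
tree of $GX$ are both within a factor $1\pm\eps$ of $\MST(X)$.
\end{theorem}

The same paper shows that $m$ must be at least of order $D$. Theorem~\ref{thm:tail} removes both
the term $\log\log n$ and the factor $\log(2/\eps)$.

For shortest tours, Steiner trees, Steiner forests and minimum matchings, we know of no earlier
bound independent of $n$. The standard bound is $O(\eps^{-2}\log n)$. When Steiner points are
allowed, it comes from combining \cite{JL} with Kirszbraun's theorem; see \cite{Bar} for a recent
use.

The study of random projections of doubling sets goes back to Indyk and Naor \cite{IN}, who treated
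nearest neighbors. Bounds independent of $n$ are known for uniform facility location
\cite{NSIZ,HJKY}, and for {\em maximum} matchings, trees and tours \cite{Gao}. A term $\log\log n$
appears in the recent work of Dallal and Krauthgamer \cite{DK} on min-sum clustering. We do not
treat these problems.

Besides \cite{LMPV}, we borrow two ideas from approximation algorithms: routing tours through a
light spanner, as in \cite{RS}, and splitting a forest problem by prize-collecting clustering, as
in \cite{BHM}.

\section{Preliminaries}

\subsection{Sub-gaussian increments}

The next theorem extends a result of Schechtman \cite{Sch} on Gaussian matrices.

\begin{theorem}[Theorem~1.3 in \cite{LMPV}]\label{thm:LMPV}
Under the first two conditions in \eqref{eq:A}, the process $Z_x=\|Ax\|_2-\sqrt m\|x\|_2$ satisfies
$\|Z_x-Z_y\|_{\psi_2}\le C\|x-y\|_2$ for all $x,y\in\R^d$.
\end{theorem}

For unit vectors $u,v$ this gives
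\begin{equation}\label{eq:inc}
\big\|\|Gu\|_2-\|Gv\|_2\big\|_{\psi_2}\le\frac{C\|u-v\|_2}{\sqrt m},\qquad
\big\|\|Gu\|_2-1\big\|_{\psi_2}\le\frac C{\sqrt m}.
\end{equation}

\begin{lemma}[Contraction of one vector]\label{lem:one}
For a unit vector $u$ and $t>0$, we have $\P\{\|Gu\|_2\le e^{-t/2}\}\le2e^{-c\varphi(t)}$.
\end{lemma}

\begin{proof}
For $t\le4\log(eK)$, use \eqref{eq:inc} and $1-e^{-t/2}\ge\frac14\min(t,1)$. For larger $t$, put
$s=e^{-t/2}$. By \eqref{eq:A},
$\E\exp(-\langle A_i,u\rangle^2/s^2)\le\int_0^\infty2ye^{-y^2}Ksy\,dy\le Ks$.
Markov's inequality now gives $\P\{\|Au\|_2^2\le s^2m\}\le(eKs)^m\le e^{-tm/4}$.
\end{proof}

Since $\varphi(t)/t$ is nondecreasing, we have $\varphi(s+t)\ge\varphi(s)+\varphi(t)$. We use this
without further mention.

\subsection{Spanners and clustering}

A graph $S$ on $X$ is a {\em $(1+\delta)$-spanner} if the two points of every pair $p$ are joined
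by a path in $S$ of length at most $(1+\delta)|p|$. The following theorem sharpens a result of
Gottlieb \cite{Got}.

\begin{theorem}[Borradaile, Le and Wulff-Nilsen \cite{BLW}]\label{thm:spanner}
For every $\delta\in(0,1/2]$, the set $X$ has a $(1+\delta)$-spanner of length at most
$\delta^{-C_0D}\MST(X)$, where $C_0$ is an absolute constant.
\end{theorem}

The next result is needed only for Theorem~\ref{thm:forest}.

\begin{theorem}[Bateni, Hajiaghayi and Marx \cite{BHM}]\label{thm:PC}
Let $\Gamma$ be a finite graph with nonnegative edge costs and nonnegative vertex potentials
$\phi_v$. There is a subgraph $Z$ of cost at most $2\sum_v\phi_v$ with the following property. For
every subgraph $H$ of $\Gamma$ there is a set $Q$ of vertices such that $\sum_{v\in Q}\phi_v$ is at
most the cost of $H$, and any two vertices outside $Q$ that are connected in $H$ are connected in
$Z$.
\end{theorem}

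\subsection{Trees as electrical networks}

To eliminate Steiner points, we replace a tree by a weighted graph on its leaves. Part (i) below is
the classical network reduction; see \cite[Chapter~2]{LP} for background. Part (iii) is in the
spirit of the Markov type inequality for trees \cite{NPSS}, and its proof uses a family of disjoint
paths as in \cite{BD}.

\begin{lemma}\label{lem:network}
Let $T$ be a finite tree with positive edge lengths $|g|$ and no vertices of degree $2$. For a pair
$p$ of leaves, let $[p]$ be the path joining them, $d_p$ its length, and $b_p$ the length of its
longest edge. There are weights $c_p\ge0$ with the following properties.
\begin{enumerate}
\item[(i)] For every map $\Phi$ from the leaves to a Euclidean space,
$$
\min\sum_{g=vw}\frac{\|\Phi(v)-\Phi(w)\|_2^2}{|g|}=\sum_{p=\{x,y\}}c_p\|\Phi(x)-\Phi(y)\|_2^2,
$$
where the minimum is over the extensions of $\Phi$ to all vertices.
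\item[(ii)] For every edge $g$, we have $\sum_{p:\,g\in[p]}c_p\le1/|g|$.
\item[(iii)] $\sum_pc_p\,d_p^3/b_p\le576\,\ell(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give each edge $g$ the resistance $|g|$. Let $c_{\{x,y\}}$ be the current that flows into $y$ when
$x$ is held at potential $1$ and the other leaves are grounded. These numbers are symmetric and
nonnegative, and (i) is Dirichlet's principle applied to each coordinate.

Root $T$ at a leaf. For an edge $g$, let $\rho_g$ be the effective resistance, within the subtree
below $g$, between the lower end of $g$ and the set of leaves below $g$. Put $h_g=|g|+\rho_g$ and
$\alpha_g=|g|/h_g\in(0,1]$. Each internal vertex has at least two children. From it, go to the
first child and then always to the last child until a leaf is reached. These paths are
edge-disjoint, and their lengths bound the resistances $\rho_g$. Hence
\begin{equation}\label{eq:h}
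\sum_gh_g\le2\,\ell(T).
\end{equation}
Suppose that the leaves below $g$ are grounded and the upper end of $g$ has potential $V$. Then the
current through $g$ is $V/h_g$, and the lower end has potential $(1-\alpha_g)V$.

For $g\in[p]$, let $s(g,p)$ be the sum of $\alpha_f$ over the edges $f\ne g$ of $[p]$ that lie
between $g$ and the highest vertex of $[p]$. We claim that
\begin{equation}\label{eq:decay}
\sum\big\{c_p:\ g\in[p],\ s(g,p)\ge\sigma\big\}\le e^{-\sigma}/h_g\qquad\text{for all }\sigma\ge0.
\end{equation}
Indeed, climb from the upper end of $g$ until the values $\alpha$ of the edges passed add up to at
least $\sigma$. If this never happens, the sum in \eqref{eq:decay} is empty. Otherwise let $f$ be
the last edge passed, with $f=g$ if $\sigma=0$. The pairs in \eqref{eq:decay} consist of a leaf
below $g$ and a leaf not below $f$. By linearity, their total weight is the current through $g$
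when the leaves below $f$ are grounded and all other leaves are held at potential $1$. In that
state the upper end of $f$ has potential at most $1$, so the upper end of $g$ has potential at most
$e^{-\sigma}$. This proves \eqref{eq:decay}.

Taking $\sigma=0$ gives (ii). Integrating \eqref{eq:decay} gives
$\sum_{p:\,g\in[p]}c_pe^{s(g,p)/2}\le2/h_g$. By H\"older's inequality,
$$
d_p^3=\Big(\sum_{g\in[p]}\alpha_gh_g\Big)^3
\le\Big(\sum_{g\in[p]}\alpha_gh_g^3e^{s(g,p)/2}\Big)\Big(\sum_{g\in[p]}\alpha_ge^{-s(g,p)/4}\Big)^2.
$$
Each of the two monotone parts of $[p]$ contributes at most $e^{1/4}\int_0^\infty e^{-s/4}ds<6$ to
the last sum. Also $\alpha_gh_g\le b_p$. Therefore
$$
\sum_pc_p\frac{d_p^3}{b_p}\le144\sum_gh_g^2\sum_{p:\,g\in[p]}c_pe^{s(g,p)/2}\le288\sum_gh_g,
$$
and (iii) follows from \eqref{eq:h}.
\end{proof}

\section{Proof of Theorem~\ref{thm:bypass}}\label{s:bypass}

We begin with a single link of the chain.

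\begin{lemma}[Nearly straight paths]\label{lem:path}
Let $P$ be a path of length at most $(1+\delta)|p|$ between the two points of $p$, where
$\delta\le1$. Then
$$
R(p,P):=\frac1{|p|}\sum_{q\in P}|q|\,|r(q)-r(p)|
\qquad\text{satisfies}\qquad
\|R(p,P)\|_{\psi_2}\le C\sqrt{\delta/m}.
$$
\end{lemma}

\begin{proof}
Orient $P$, and let $u_q$ and $u_p$ be the corresponding unit vectors, so that
$\sum_q|q|u_q=|p|u_p$. Then
$$
\sum_{q\in P}|q|\,\|u_q-u_p\|_2^2=2\ell(P)-2|p|\le2\delta|p|.
$$
By the Cauchy--Schwarz inequality, $\sum_q|q|\,\|u_q-u_p\|_2\le2\sqrt\delta\,|p|$. Since
$r(q)=\|Gu_q\|_2$, the lemma follows from \eqref{eq:inc} and the triangle inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bypass}]
It is enough to construct a graph that serves the pairs with
\begin{equation}\label{eq:band}
e^{-2t}\le r(p)\le e^{-t}.
\end{equation}
Indeed, almost surely $r(p)>0$ for all pairs, so we may take the union of the graphs constructed
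for $t,2t,4t,\dots$. The bounds on their expected lengths add up to at most a constant times the
first one, and constants can be absorbed into $\eta^{-CD}$.

\medskip
{\em Step 1: the graph.} Put
$$
\lambda=e^{-t/2}-e^{-t},\qquad\theta=\tfrac14\eta e^{-2t},\qquad
\delta_j=\eta^2e^{-6t}32^{-j},\qquad a_j=e^{-t}+\lambda2^{-j}.
$$
Note that $\frac14e^{-t/2}\min(t,1)\le\lambda\le1$ and $a_j\le a_0=e^{-t/2}$. By
Theorem~\ref{thm:spanner}, there are $(1+\delta_j)$-spanners $S_0,\dots,S_J$ with
$$
\ell(S_j)\le\delta_j^{-C_0D}\MST(X).
$$
We take $J\ge1$ so large that $S_J$ can be the complete graph. For $j\ge1$ and $p\in S_j$, fix a
path $P_j(p)$ in $S_{j-1}$ between the points of $p$, of length at most $(1+\delta_{j-1})|p|$. None
of these choices depends on $G$.

Call an edge $p\in S_j$ {\em $j$-contracted} if $r(p)\le a_j$. For $j\ge1$, call it
{\em $j$-exceptional} if
$$
R(p,P_j(p))>\theta\lambda4^{-j}.
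$$
Let $B$ consist of the $0$-contracted edges, together with the edges that are both $j$-contracted
and $j$-exceptional for some $j\ge1$.

\medskip
{\em Step 2: the bypasses.} Define $\kappa_0=0$ and
$\kappa_j=(1+\delta_{j-1})\kappa_{j-1}+2^{1-j}\theta$. We show by induction that
$d_B(p)\le\kappa_j|p|$ for every $j$-contracted edge $p$. This is clear if $p\in B$, so assume that
$j\ge1$ and that $p$ is not $j$-exceptional.

If $q\in P_j(p)$ is not $(j-1)$-contracted, then $r(q)-r(p)>a_{j-1}-a_j=\lambda2^{-j}$. Since
$r(p)\le1$, it follows that
$$
r(q)\le1+\big(r(q)-r(p)\big)\le2^{j+1}\lambda^{-1}\big(r(q)-r(p)\big).
$$
Hence the sum of $|q|_G$ over all such $q$ is at most
$$
2^{j+1}\lambda^{-1}R(p,P_j(p))\,|p|\le2^{1-j}\theta|p|.
$$
We walk along these edges directly. By the induction hypothesis, the other edges of $P_j(p)$ can be
bypassed at total cost at most $\kappa_{j-1}(1+\delta_{j-1})|p|$. This completes the induction.

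Now $\kappa_J\le2\theta\prod_j(1+\delta_j)\le4\theta$. A pair that satisfies \eqref{eq:band} is
$J$-contracted, so $d_B(p)\le\eta e^{-2t}|p|\le\eta|p|_G$.

\medskip
{\em Step 3: the length.} By Lemma~\ref{lem:one}, an edge of $S_0$ is $0$-contracted with
probability at most $2e^{-c\varphi(t)}$. By Lemma~\ref{lem:path}, an edge of $S_j$ is
$j$-exceptional with probability at most
$$
2\exp\Big(-\frac{cm\theta^2\lambda^216^{-j}}{\delta_{j-1}}\Big)
\le2\exp\big(-c2^jme^t\min(t,1)^2\big)\le2\exp\big(-c2^j\varphi(t)\big).
$$
Every edge of $B$ has $r\le1$, and so
$$
\E\,\ell_G(B)\le\E\,\ell(B)
\le2\eta^{-2C_0D}\MST(X)\sum_{j\ge0}\exp\big(6C_0Dt+4C_0Dj-c2^j\varphi(t)\big).
$$
The assumptions on $m$ and $t$ give $\varphi(t)\ge C_1D\max(1,t)$. If $C_1$ is large enough, the
$j$-th exponent is therefore at most $-c2^j\varphi(t)/2$, and the sum is at most
$2e^{-c\varphi(t)/2}$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:tail}}

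We prove a statement that covers all five problems. Fix a large constant $C_2\ge C_1$ and put
$t_0=\sqrt{C_2D/m}$. We assume that $m\ge100C_2D$, so that $t_0\le1/10$ and $\varphi(t_0)=C_2D$.

\begin{proposition}[Length of a pull-back]\label{prop:pull}
For every $t\ge t_0$ there is a random variable $\xi\ge0$ with
\begin{equation}\label{eq:xi}
\E\,\xi\le Cm^{-1/2}e^{-c\varphi(t)}\MST(X)
\end{equation}
such that the following holds almost surely. For spanning trees, tours, perfect matchings, Steiner
trees and Steiner forests, the pull-back of any optimal solution for $GX$ has length at most
$$
e^{C_3t}\OPT(GX)+\xi.
$$
\end{proposition}

\begin{proof}
For integers $k,i\ge0$, let $s_{k,i}=2^i(t+kt_0)$, and let $B_{k,i}=B(s_{k,i},2^{-k-2})$ be given
by Theorem~\ref{thm:bypass}. Define
$$
\xi=\sum_{k,i\ge0}4^{k+2}\big(e^{4s_{k,i}}-1\big)\ell_G(B_{k,i}).
$$
Writing $s=s_{k,i}$, the expectation of the term with indices $k,i$ is at most $\MST(X)$ times
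$$
\Big(4^{k+3}2^{C(k+2)D}e^{-c\varphi(s)/3}\Big)\Big(se^{4s}e^{-c\varphi(s)/3}\Big)e^{-c\varphi(s)/3}.
$$
The first factor is at most $1$ for large $C_2$, because $\varphi(s)\ge(k+1)C_2D$. The second is at
most $C/\sqrt m$, as one sees by treating $s\le1$ and $s>1$ separately. Since
$\varphi(s)\ge2^i(\varphi(t)+kC_2D)$, the third factors add up to at most $Ce^{-c\varphi(t)/3}$.
This proves \eqref{eq:xi}.

Below we write $\tau(p)=\log(1/r(p))$.

\medskip
{\em Case 1: spanning trees, tours and matchings.} Let $H$ be optimal for $GX$, viewed as a graph
on $X$. Fix $i$, and let $H_i$ be the set of its edges with $s_{0,i}<\tau(p)\le2s_{0,i}$. Replace
each $p\in H_i$ by a walk that attains $d_{B_{0,i}}(p)$, which is at most $|p|_G/2$. Then, as long
as some edge has multiplicity at least three, delete two of its copies. These operations preserve
the parity of every degree, and points that were connected remain connected. The resulting
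multigraph $H'$ satisfies
$$
\ell_G(H')\le\ell_G(H)-\tfrac12\ell_G(H_i)+2\ell_G(B_{0,i}).
$$
From $H'$ we obtain a feasible solution that is no longer. In the three cases, respectively, we
take a spanning tree, shortcut an Euler tour, or shortcut edge-disjoint paths that pair up the
vertices of odd degree. The optimality of $H$ thus gives $\ell_G(H_i)\le4\ell_G(B_{0,i})$.
Therefore
$$
\ell(H)\le e^t\ell_G(H)+\sum_i\big(e^{2s_{0,i}}-1\big)\ell_G(H_i)\le e^t\ell_G(H)+\xi.
$$

\medskip
{\em Case 2: Steiner trees and forests.} Let $T$ be an optimal solution in $\R^m$. As usual, its
edges $g$ have positive lengths $|g|$ and its Steiner points have degree at least three. Split $T$
at the terminals into trees whose leaves are exactly their terminals, and apply
Lemma~\ref{lem:network} to each of them. The sums below run over the pairs $p\subset X$ whose
images are leaves of one such tree. Note that $|p|_G\le d_p$.

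Apply part (i) of the lemma to the map $\Phi(Gx)=Gx$, and then to the map $\Phi(Gx)=x$. In the
first case $T$ itself is an admissible extension, so
\begin{equation}\label{eq:energy}
\sum_pc_p|p|_G^2\le\ell(T).
\end{equation}
In the second case, the minimizing extension draws each edge $g$ in $\R^d$ with some length $l_g$.
Since $l_g\le\frac12(|g|+l_g^2/|g|)$, the pull-back has length at most
\begin{equation}\label{eq:amgm}
\frac12\,\ell(T)+\frac12\sum_pc_p|p|^2.
\end{equation}

Define the integer $k(p)\ge0$ by $2^{k(p)}\le d_p/b_p<2^{k(p)+1}$. Let $\Pi_{k,i}$ be the set of
pairs with $k(p)=k$ and $s_{k,i}<\tau(p)\le2s_{k,i}$. A pair that lies in none of these sets has
$\tau(p)\le t+k(p)t_0$. Hence
\begin{equation}\label{eq:split}
\sum_pc_p|p|^2\le e^{2t}\sum_pc_p|p|_G^2\,e^{2k(p)t_0}
+\sum_{k,i}\big(e^{4s_{k,i}}-1\big)\sum_{p\in\Pi_{k,i}}c_p|p|_G^2.
\end{equation}
As $t_0\le1/10$, we have $e^{2kt_0}\le1+Ct_02^k$. By \eqref{eq:energy} and
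Lemma~\ref{lem:network}(iii), the first term on the right is at most $e^{2t}(1+Ct_0)\ell(T)$.

To bound the second term, fix $k$ and $i$. Order the edges of $T$ by length, breaking ties
arbitrarily. Mark an edge $g$ if it is the largest edge of $[p]$ for some $p\in\Pi_{k,i}$, and
choose one such pair $p_g$. Then
$$
d_{B_{k,i}}(p_g)\le2^{-k-2}|p_g|_G\le|g|/2.
$$
Delete all marked edges from $T$. Add the image under $G$ of $B_{k,i}$, and the images of walks
that attain these costs.

The two ends of each marked edge $g$ remain connected. This follows by induction along the order:
the other edges of $[p_g]$ are smaller than $g$, and the two ends of $[p_g]$ are joined by the
added walk. So the new network is feasible, and the optimality of $T$ gives
$$
\sum_{g\text{ marked}}|g|\le2\,\ell_G(B_{k,i}).
$$
Group the pairs of $\Pi_{k,i}$ by their largest edge and use Lemma~\ref{lem:network}(ii). We get
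$$
\sum_{p\in\Pi_{k,i}}c_p|p|_G^2\le\sum_{g\text{ marked}}\frac{(2^{k+1}|g|)^2}{|g|}
\le4^{k+2}\,\ell_G(B_{k,i}).
$$
Thus the second term in \eqref{eq:split} is at most $\xi$. Substituting both bounds into
\eqref{eq:amgm} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:tail}]
Rescale so that $\OPT(X)=1$. For each of the three problems we then have $\MST(X)\le2$. Let $F$ be
an optimal solution for $X$. Its image under $G$ is feasible for $GX$, so
\begin{equation}\label{eq:upper}
\OPT(GX)\le1+\zeta,\qquad\text{where}\quad\zeta:=\sum_{p\in F}|p|\,|r(p)-1|.
\end{equation}
By \eqref{eq:inc}, $\|\zeta\|_{\psi_2}\le C/\sqrt m$. In the other direction, a pull-back is
feasible for $X$, so Proposition~\ref{prop:pull} gives
\begin{equation}\label{eq:sandwich}
1\le\PB\le e^{C_3t}\OPT(GX)+\xi\le e^{C_3t}(1+\zeta)+\xi.
\end{equation}
In particular, $-C_3t-\xi\le\OPT(GX)-1\le\zeta$. Taking $t=t_0$ and passing to expectations proves
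Theorem~\ref{thm:main}.

For Theorem~\ref{thm:tail}, let $t$ be a small constant multiple of $\eps$. The assumption on $m$
ensures that $t\ge t_0$. By \eqref{eq:xi}, Markov's inequality and the sub-gaussian tail of
$\zeta$, both $\xi$ and $\zeta$ are at most $t$, except with probability
$Ce^{-ct^2m}\le e^{-c\eps^2m}$. The conclusion follows from \eqref{eq:upper} and
\eqref{eq:sandwich}.
\end{proof}

\section{Proof of Theorem~\ref{thm:forest}}

The error $\xi$ in Proposition~\ref{prop:pull} is measured against $\MST(X)$, which may now be much
larger than the optimum. We therefore split $X$ into clusters with short spanning trees, and then
let the clusters grow.

Rescale so that $\OPT(X)=1$. Let $F$ be an optimal solution for $X$, with components $F_v$. Let
$\Gamma$ be the complete graph on these components, in which the cost of an edge is the distance
between the two sets of terminals. For $j\ge1$, apply Theorem~\ref{thm:PC} with
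$\phi_v=4^j\ell(F_v)$. The components of $Z$ define a partition $\mathcal P_j$ of $X$ into
clusters. The terminals of $F_v$ have a spanning tree of length at most $2\ell(F_v)$, so
\begin{equation}\label{eq:clusters}
\sum_{Y\in\mathcal P_j}\MST(Y)\le2\cdot4^j+2\le4^{j+1}.
\end{equation}
Once $2\cdot4^j\ge\MST(X)$, we take $Z$ connected, so that $\mathcal P_j=\{X\}$. The partitions do
not depend on $G$.

Each cluster $Y$ inherits an instance of the problem, for which the components of $F$ in $Y$ are
feasible. Let $H_j$ be the union of optimal solutions for the sets $GY$, $Y\in\mathcal P_j$. Let
$V_j$ be their total length, and $W_j$ the total length of their pull-backs. Then
$\E V_j\le\E\,\ell_G(F)\le1$ and $W_j\ge1$. For large $j$ we have $V_j=\OPT(GX)$.

\medskip
{\em Step 1: inside the clusters.} Apply Proposition~\ref{prop:pull} to each cluster, with doubling
dimension $2D$ and with
$$
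t_j=C_4\Big(\sqrt{\frac{D+j}m}+\frac{D+j}m\Big).
$$
Since $\varphi(t_j)\ge C_4(D+j)$, for large $C_4$ we obtain from \eqref{eq:xi} and
\eqref{eq:clusters} that
\begin{equation}\label{eq:W}
1\le\E W_j\le e^{C_3t_j}\,\E V_j+m^{-1/2}.
\end{equation}
If $m\ge CD$ with $C$ large enough, then $C_3t_j\le1+j/2$ for all $j$. Hence $\E W_j\le C2^j$.

\medskip
{\em Step 2: from one partition to the next.} Replace each tree of the pull-back of $H_{j+1}$ by a
spanning tree of its terminals, at most twice as long. This gives a subgraph of $\Gamma$ of cost at
most $2W_{j+1}$. Let $Q$ be the set that Theorem~\ref{thm:PC} assigns to this subgraph at level
$j$, and let $F_Q=\bigcup_{v\in Q}F_v$. Then $\ell(F_Q)\le2\cdot4^{-j}W_{j+1}$. We claim that
\begin{equation}\label{eq:step}
V_j\le V_{j+1}+2\,\ell_G(F_Q).
\end{equation}

Consider Steiner forests first. The pairs that lie in $F_Q$ are served by the image of $F_Q$, and
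the other pairs by the trees of $H_{j+1}$. By the choice of $Q$, the terminals outside $F_Q$ on any
one such tree belong to a single cluster of $\mathcal P_j$. So each tree is needed by at most one
cluster, and \eqref{eq:step} follows.

For matchings, $F\cup H_{j+1}$ is a union of alternating cycles. On each cycle, the edges of $F$
outside $F_Q$ lie in a single cluster of $\mathcal P_j$. Delete these edges, replace each resulting
path by one edge between its ends, and discard the cycles that remain whole. Adding $F_Q$ gives a
perfect matching with every edge inside a cluster. The triangle inequality yields \eqref{eq:step}.

Since $\E\,r(p)^2=1$ and $\ell(F)=1$, the Cauchy--Schwarz inequality gives
$$
\E\,\ell_G(F_Q)\le\big(\E\,\ell(F_Q)\big)^{1/2}\Big(\E\sum_{p\in F}|p|\,r(p)^2\Big)^{1/2}\le C2^{-j/2}.
$$

\medskip
{\em Step 3: conclusion.} Summing \eqref{eq:step} over $j\ge j_0:=\lceil\log_2m\rceil$ gives
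$\E V_{j_0}\le\E\,\OPT(GX)+C/\sqrt m$. Together with \eqref{eq:W} for $j=j_0$, this shows that
$$
\E\,\OPT(GX)\ge1-C\sqrt{\frac{D+\log m}m}.
$$
Finally, \eqref{eq:upper} holds here too, so $\E(\OPT(GX)-1)_+\le C/\sqrt m$. These two bounds
prove the theorem. \qed

\section{Further Thoughts}

Theorem~\ref{thm:forest} is weaker than Theorem~\ref{thm:main} in two respects. It has the extra
term $\log m$, and it concerns only the optimal value, not the pull-back. We do not know whether
either restriction is necessary. We have also not proved the lower bound \eqref{eq:lower} for
Steiner trees.

Our proofs use the fact that two copies of an edge of $B$ can serve any number of bypasses. This
fails for bipartite matching and, more generally, for the earth mover's distance, where each unit
of mass pays for its own route. Whether a target dimension depending only on $D$ and $\eps$
preserves that distance is a question we leave open.

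\end{document}
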